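# A short proof of the Smoluchowski-Kramers approximation for the hyperbolic $O(N)$ linear sigma model and its mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hyperbolic $O(N)$ linear sigma model on the two-dimensional torus, with a parameter $\varepsilon$ in front of the inertial term. Czernik, R. Liu, and S. Liu proved that the limits $\varepsilon\to0$ and $N\to\infty$ can be taken in either order, globally in time, and lead to the mean-field stochastic nonlinear heat equation. We give a short, self-contained proof of their result, including the well-posedness statements and mean-field limits that they draw from earlier work. The four equations involved are written as one cubic equation with values in a Hilbert space. One energy argument, without the $I$-method, gives global solutions, and one Gronwall estimate gives all four limits. The proof also lowers the required regularity from $s>\frac45$ to $s>\frac23$.

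## 1. Introduction

### 1.1. The $O(N)$ linear sigma model and its two limits

For $0\le\varepsilon\le1$, put $L_\varepsilon=\varepsilon^2\partial_t^2+\partial_t+1-\Delta$. This paper concerns the following system on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$:
$$L_\varepsilon u_\varepsilon^{N,j}=-\frac1N\sum_{k=1}^N(u_\varepsilon^{N,k})^2u_\varepsilon^{N,j}+\sqrt2\,\xi^j,\qquad j=1,\dots,N,\tag{1.1}$$
where the $\xi^j$ are independent space-time white noises. Its mean-field counterpart is
$$L_\varepsilon u_\varepsilon^j=-\mathbb E[(u_\varepsilon^j)^2]\,u_\varepsilon^j+\sqrt2\,\xi^j.\tag{1.2}$$
The system (1.1) is the hyperbolic $O(N)$ linear sigma model ($\mathrm{HLSM}_{\varepsilon,N}$) when $\varepsilon>0$, and the parabolic one ($\mathrm{PLSM}_N$) when $\varepsilon=0$. Likewise, (1.2) is a stochastic damped nonlinear wave equation (SdNLW) or a stochastic nonlinear heat equation (SNLH). The main result of [CLL] is that the following diagram commutes globally in time:
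$$\begin{array}{ccc}
\mathrm{HLSM}_{\varepsilon,N}&\xrightarrow{\ N\to\infty\ }&\text{mean-field }\mathrm{SdNLW}_\varepsilon\\[2pt]
\big\downarrow{\scriptstyle\,\varepsilon\to0}&&\big\downarrow{\scriptstyle\,\varepsilon\to0}\\[2pt]
\mathrm{PLSM}_N&\xrightarrow{\ N\to\infty\ }&\text{mean-field SNLH.}
\end{array}$$
The path through $\mathrm{PLSM}_N$ is called regime I, and the other path regime II.

We recall how the existing proof is assembled. The bottom row is due to Shen-Smith-Zhu-Zhu [SSZZ], who used parabolic energy estimates. The top row is due to Liu-Liu-Oh [LLO], who adapted the $I$-method argument of Gubinelli-Koch-Oh-Tolomeo [GKOT]. The vertical arrows are the Smoluchowski-Kramers approximations. They are proved in [CLL] from the linear and stochastic estimates of Zine [Z], after improving the regularity of the parabolic solutions. The left arrow uses a continuity argument, while the right arrow uses a further $I$-method estimate that is uniform in $\varepsilon$.

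Our goal is to prove the whole diagram at once. We use no result from these papers. The only external inputs are the textbook facts listed in Section 2.

### 1.2. Main results

Let $\Psi_\varepsilon^j$ solve $L_\varepsilon\Psi_\varepsilon^j=\sqrt2\,\xi^j$ with zero initial data. Following [DPD], write $u_\varepsilon^{N,j}=\Psi_\varepsilon^j+v_\varepsilon^{N,j}$ and $u_\varepsilon^j=\Psi_\varepsilon^j+v_\varepsilon^j$. With the subscript $\varepsilon$ suppressed on the unknowns, the renormalized versions of (1.1) and (1.2) are
$$\begin{aligned}L_\varepsilon v^{N,j}=-\frac1N\sum_{k=1}^N\Big(&{:}(\Psi^k)^2\Psi^j{:}+{:}(\Psi^k)^2{:}\,v^{N,j}+2\,{:}\Psi^k\Psi^j{:}\,v^{N,k}\\&+2\Psi^kv^{N,k}v^{N,j}+(v^{N,k})^2\Psi^j+(v^{N,k})^2v^{N,j}\Big)\end{aligned}\tag{1.3}$$
and
$$L_\varepsilon v^j=-2\mathbb E[\Psi^jv^j]\Psi^j-2\mathbb E[\Psi^jv^j]v^j-\mathbb E[(v^j)^2]\Psi^j-\mathbb E[(v^j)^2]v^j.\tag{1.4}$$
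The Wick products are defined in Subsection 2.3. As in [SSZZ, CLL], the first term in (1.4) is interpreted through an independent copy of $\Psi^j$; see Subsection 3.1.

Set $\mathcal H^s=H^s(\mathbb T^2)\times H^{s-1}(\mathbb T^2)$ and $C_TB=C([0,T];B)$. Initial data are pairs $\phi=(\phi_0,\phi_1)\in\mathcal H^s$, and $\phi_1$ is ignored when $\varepsilon=0$. Accordingly, we write
$$\|\phi\|_{\mathcal H^s_\varepsilon}=\|\phi_0\|_{H^s}+\varepsilon\|\phi_1\|_{H^{s-1}}.$$

**Proposition 1.1** (Global well-posedness). *Let $\frac23<s<1$.*

(i) *Fix $N$. Almost surely, for all $\varepsilon\in[0,1]$ and all data in $(\mathcal H^s)^N$, the system (1.3) has a unique solution in $C(\mathbb R_+;H^s)^N$. If $\varepsilon>0$, its time derivative lies in $C(\mathbb R_+;H^{s-1})^N$.*

(ii) *For all $\varepsilon\in[0,1]$, $T>0$, and data in $L^2(\Omega;\mathcal H^s)$, the equation (1.4) has a unique solution in $L^2(\Omega;C_TH^s)$. If $\varepsilon>0$, its time derivative lies in $L^2(\Omega;C_TH^{s-1})$.*

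In the next two theorems, $v_\varepsilon^{N,j}$ has random data $\phi^{N,j}\in\mathcal H^s$, and $v_\varepsilon^j$ has data $\phi^j\in L^2(\Omega;\mathcal H^s)$.

**Theorem 1.2** (Smoluchowski-Kramers approximation). *Let $\frac23<s<1$ and $T,\alpha>0$. The following hold as $\varepsilon\to0$.*

(i) *For fixed $N$ and $j\le N$, almost surely, $v_\varepsilon^{N,j}\to v_0^{N,j}$ in $C_TH^s$ and $u_\varepsilon^{N,j}\to u_0^{N,j}$ in $C_TH^{-\alpha}$.*

(ii) *For fixed $j$, $v_\varepsilon^j\to v_0^j$ in $L^2(\Omega;C_TH^s)$ and $u_\varepsilon^j\to u_0^j$ in $L^2(\Omega;C_TH^{-\alpha})$.*

**Theorem 1.3** (Mean-field limit). *Let $\frac23<s<1$ and fix $\varepsilon\in[0,1]$. Suppose that the pairs $(\phi^j,\xi^j)$ are independent and identically distributed. Suppose also that, in probability as $N\to\infty$,*
$$\|\phi^{N,j}-\phi^j\|_{\mathcal H^s_\varepsilon}\to0\ \text{ for each }j,\qquad\frac1N\sum_{k=1}^N\|\phi^{N,k}-\phi^k\|_{\mathcal H^s_\varepsilon}^2\to0.\tag{1.5}$$
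*Then, for each $j$ and $T>0$, the difference $u_\varepsilon^{N,j}-u_\varepsilon^j=v_\varepsilon^{N,j}-v_\varepsilon^j$ tends to $0$ in probability in $C_TH^s$.*

Since $T$ is arbitrary, the almost sure limit and the limits in probability hold in the compact open topology in time. These statements contain both main theorems of [CLL]:

- Regime I, [CLL, Theorem 1.3], consists of Proposition 1.1 (i), Theorem 1.2 (i), and Theorem 1.3 with $\varepsilon=0$.
- Regime II, [CLL, Theorem 1.5], consists of Proposition 1.1 (ii), Theorem 1.3 with $\varepsilon>0$, and Theorem 1.2 (ii).

In addition, $s>\frac45$ is relaxed to $s>\frac23$, and the fourth moment assumption on the parabolic data is removed.

The proof rests on three observations.

First, all four equations are one deterministic equation for a family of functions indexed by a probability space, which is either $\{1,\dots,N\}$ or $\Omega$. The $L^2(\Omega)$-norm of a solution is a deterministic continuous function of time, so a continuity argument applies to the mean-field equation as well. Each arrow then reduces to showing that the expected limit is an approximate solution. No a priori bound uniform in $\varepsilon$ or $N$ is needed.

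Second, after the noise is truncated at frequency $M$, the nonlinearity is an ordinary cubic expression. The mean-field limit then needs only one application of the law of large numbers.

Third, the same truncation excludes blowup. It creates an error of size $M^{-\delta}$, while the energy of the remaining part grows at rate $O(\log M)$. We start close to a hypothetical blowup time and take $M$ large. This requires no commutator estimates and no iteration over a sequence of cutoffs.

Several ingredients have earlier sources. The Gronwall argument for the energy is that of Burq-Tzvetkov [BT]. That a logarithmic loss still allows a time step independent of the size of the data is the key point of [GKOT] and of Tolomeo [T]. Our splitting of the data is the variant of Bourgain's high-low method [B] used by Gallagher-Planchon [GP]. Splitting the noise at a frequency adapted to the solution appears for parabolic equations in Gubinelli-Hofmanová [GH] and Hairer-Rosati [HR]. The parallel between $\ell^2$-averages and $L^2(\Omega)$-norms, and the use of the Banach space law of large numbers, are in [LLO]. Treating $\varepsilon$ as a variable in Kolmogorov's criterion, and reaching long times by comparison with the parabolic solution, are in [Z].

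**Remark 1.4.** We read the i.i.d. hypothesis of [CLL] as applying to each datum together with its noise, which is what makes the $v_\varepsilon^j$ i.i.d. It holds in particular for i.i.d. data that are independent of the noises. We do not discuss the Gibbs dynamics treated in the appendix of [CLL].

## 2. Function spaces and preliminary lemmas

### 2.1. Sobolev spaces

Fix $\frac23<s<1$ and $0<\kappa<1-s$. Let $P_{\le M}$ be the projection onto frequencies $|n|\le M$, and let $P_{>M}=1-P_{\le M}$. Let $\mathcal W$ be the closure of $C^\infty(\mathbb T^2)$ for the norm $\|\langle\nabla\rangle^{-\kappa}z\|_{L^\infty}$.

We use two standard consequences of Bony's decomposition [BCD, Section 2.8]:
$$\|fg\|_{H^{2s-1}}\lesssim\|f\|_{H^s}\|g\|_{H^s},\qquad\|zf\|_{H^{s-1}}\lesssim\|z\|_{\mathcal W}\|f\|_{H^{1-s}}.$$
Since $2s-1>1-s$ and $H^s\subset L^6$, we obtain
$$\|zfg\|_{H^{s-1}}\lesssim\|z\|_{\mathcal W}\|f\|_{H^s}\|g\|_{H^s},\qquad\|fgh\|_{H^{s-1}}\lesssim\|f\|_{H^s}\|g\|_{H^s}\|h\|_{H^s}.\tag{2.1}$$
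In the first bound, $f$ and $g$ may be the constant function $1$.

### 2.2. Linear propagators

Let $S_\varepsilon(\phi,f)$ denote the solution of $L_\varepsilon y=f$ with data $\phi$. Its $n$th Fourier coefficient solves
$$\varepsilon^2y''+y'+\lambda y=f,\qquad\lambda=\langle n\rangle^2.\tag{2.2}$$
Let $d_\varepsilon=d_{\varepsilon,n}$ be the fundamental solution of (2.2) that vanishes for $t<0$.

**Lemma 2.1.** *Let $\varepsilon,\varepsilon'\in[0,1]$, $\alpha\in\mathbb R$, $\phi\in\mathcal H^\alpha$, and $f\in L^2_TH^{\alpha-1}$. The constants below are absolute.*

(i) *For $y=S_\varepsilon(\phi,f)$, we have $(y,\varepsilon\partial_ty)\in C_T\mathcal H^\alpha$ and*
$$\|(y,\varepsilon\partial_ty)\|_{C_T\mathcal H^\alpha}+\|\partial_ty\|_{L^2_TH^{\alpha-1}}\lesssim\|\phi\|_{\mathcal H^\alpha_\varepsilon}+\|f\|_{L^2_TH^{\alpha-1}}.$$

(ii) *We have $\|d_\varepsilon\|_{L^2(\mathbb R)}^2\le\langle n\rangle^{-2}$ and $\|d_\varepsilon(\cdot+\theta)-d_{\varepsilon'}\|_{L^2(\mathbb R)}^2\lesssim|\theta|+|\varepsilon-\varepsilon'|$ for all $\theta\in\mathbb R$.*

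(iii) *$S_\varepsilon(\phi,f)\to S_0(\phi,f)$ in $C_TH^\alpha$ as $\varepsilon\to0$.*

*Proof.* Multiplying (2.2) by $\overline{y'}$ gives
$$|\varepsilon y'(t)|^2+\lambda|y(t)|^2+\int_0^t|y'|^2\le|\varepsilon y'(0)|^2+\lambda|y(0)|^2+\int_0^t|f|^2.\tag{2.3}$$
Part (i) follows by taking the supremum in $t$ and summing in $n$ with weight $\langle n\rangle^{2\alpha-2}$.

For $t>0$ we have $d_\varepsilon=-y'$, where $y$ solves (2.2) with $f=0$, $y(0)=\lambda^{-1}$, and $\varepsilon y'(0)=0$. Thus (2.3) gives the first bound in (ii), as well as $|\varepsilon d_\varepsilon|\le1$. The Fourier transform of $d_\varepsilon$ in time is $\widetilde d_\varepsilon(\tau)=(\lambda-\varepsilon^2\tau^2+i\tau)^{-1}$. It satisfies
$$|\tau\widetilde d_\varepsilon|\le1,\qquad\widetilde d_\varepsilon-\widetilde d_{\varepsilon'}=(\varepsilon^2-\varepsilon'^2)\,\tau^2\,\widetilde d_\varepsilon\widetilde d_{\varepsilon'}.$$
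Hence $|e^{i\theta\tau}\widetilde d_\varepsilon-\widetilde d_{\varepsilon'}|\le\min(|\theta|+2|\varepsilon-\varepsilon'|,\,2/|\tau|)$, and Plancherel's identity completes (ii).

Finally, the solution of (2.2) is
$$y(t)=y(0)+\varepsilon^2d_\varepsilon(t)y'(0)+\int_0^td_\varepsilon(t-t')\big(f(t')-\lambda y(0)\big)\,dt'.$$
By (ii) and $|\varepsilon d_\varepsilon|\le1$, each Fourier coefficient converges uniformly on $[0,T]$ as $\varepsilon\to0$. Part (iii) follows by dominated convergence in $n$, with the majorant given by (2.3). ∎

### 2.3. The stochastic convolution

We use the following classical facts.

- *Wiener chaos estimate* [J, Theorem 5.10]. On Gaussian polynomials of degree at most three, all $L^q(\Omega)$-norms with $2\le q<\infty$ are equivalent.
- *Kolmogorov's criterion* [K, Theorem 1.4.1]. Suppose that $\|Y(p)-Y(p')\|_{L^q(\Omega)}\le a|p-p'|^\beta$ on a box in $\mathbb R^4$, with $q\beta>4$. Then $Y$ has a continuous version whose oscillation is $O(a)$ in $L^q(\Omega)$.
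- *Dudley's bound* [LT, Theorem 11.17]. A centered Gaussian field $Y$ that vanishes at some point satisfies $\mathbb E\sup|Y|\lesssim\int_0^\infty\sqrt{\log\mathcal N(\eta)}\,d\eta$. Here $\mathcal N(\eta)$ is the covering number for the metric $\|Y(p)-Y(p')\|_{L^2(\Omega)}$.
- *Law of large numbers* [LT, Corollary 7.10]. Averages of i.i.d. integrable random variables in a separable Banach space converge almost surely to their mean.

Write $p=(\varepsilon,t,x)\in[0,1]\times[0,T]\times[0,2\pi]^2$. Then $\Psi_\varepsilon^j(t,x)=\sum_n\psi_n^j(p)$, where
$$\psi_n^j(p)=\frac{\sqrt2}{2\pi}\,e^{in\cdot x}\int_0^\infty d_{\varepsilon,n}(t-t')\,dB_n^j(t').$$
The $B_n^j$ are standard complex Brownian motions, independent except that $B_{-n}^j=\overline{B_n^j}$. By Itô's isometry and Lemma 2.1 (ii),
$$\mathbb E|\psi_n^j(p)|^2\lesssim\langle n\rangle^{-2},\qquad\mathbb E|\psi_n^j(p)-\psi_n^j(p')|^2\lesssim|p-p'|.\tag{2.4}$$
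We take versions that are continuous in $p$.

For $M\ge3$, put $\Psi_M^j=P_{\le M}\Psi_\varepsilon^j$. Its variance $\sigma_M=\sigma_M(\varepsilon,t)$ is $O(\log M)$ by (2.4). Define
$${:}\Psi_M^k\Psi_M^j{:}=\Psi_M^k\Psi_M^j-\mathbf 1_{k=j}\sigma_M,\qquad{:}(\Psi_M^k)^2\Psi_M^j{:}=\big((\Psi_M^k)^2-(1+2\cdot\mathbf 1_{k=j})\sigma_M\big)\Psi_M^j.\tag{2.5}$$

**Lemma 2.2.** *Let $\delta=\kappa/4$, and let $z_M$ be $\Psi_M^j$ or one of the products in (2.5). Then $z_M$ converges almost surely in $C([0,1]\times[0,T];\mathcal W)$ to a limit $z$. Uniformly in $j$ and $k$, we have*
$$\mathbb E\sup_{\varepsilon,t}\|z\|_{\mathcal W}^2\lesssim1,\qquad\mathbb E\sup_{\varepsilon,t}\|z-z_M\|_{\mathcal W}^2\lesssim M^{-2\delta},\qquad\mathbb E\sup_p|\Psi_M^j(p)|\lesssim\log M.$$

*Proof.* Let $r\le3$ be the degree of $z_M$. For $M\le M'\le2M$, put $Y=\langle\nabla\rangle^{-\kappa}(z_{M'}-z_M)$. By Wick's formula, the covariance of $z_M$ and $z_{M'}$ is a constant times the $r$th power of the covariance of $\Psi_M^j$ and $\Psi_{M'}^j$. Hence
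$$\mathbb E|Y(p)|^2\lesssim\sum_{M<\max|n_i|\le2M}\langle n_1+\dots+n_r\rangle^{-2\kappa}\prod_{i=1}^r\langle n_i\rangle^{-2}\lesssim M^{-2\kappa}(\log M)^2\lesssim M^{-\kappa},$$
where we summed first over a variable with $|n_i|>M$.

On the other hand, $Y$ is a linear combination, with bounded coefficients, of $O(M^6)$ Wick products of at most three of the variables $\psi_n$. So (2.4) gives the crude bound $\mathbb E|Y(p)-Y(p')|^2\lesssim M^{12}|p-p'|$. Interpolating between the two bounds yields
$$\mathbb E|Y(p)-Y(p')|^2\lesssim M^{-\kappa/2}|p-p'|^{\kappa/26}.$$
Since $Y=0$ at $t=0$, the Wiener chaos estimate and Kolmogorov's criterion give $\|\sup_p|Y|\|_{L^q(\Omega)}\lesssim_qM^{-\delta}$ for every finite $q$. Summing over dyadic scales gives convergence in $L^q(\Omega)$ at this rate, and hence the first two bounds. Almost sure convergence follows from the Borel-Cantelli lemma with $q$ large.

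The Gaussian field $\Psi_M^j$ has variance $O(\log M)$ and increments $O(M^2|p-p'|^{1/2})$ in $L^2(\Omega)$. By Dudley's bound,
$$\mathbb E\sup_p|\Psi_M^j|\lesssim\int_0^{C\sqrt{\log M}}\sqrt{\log(2+M^2/\eta)}\,d\eta\lesssim\log M.\qquad∎$$

The limits in Lemma 2.2 are the Wick products in (1.3). The lemma holds for arbitrarily small $\kappa$. Thus $\Psi_\varepsilon^j\to\Psi_0^j$ in $C_TH^{-\alpha}$ for every $\alpha>0$, almost surely and in $L^2(\Omega)$. It therefore suffices to prove Theorem 1.2 for the remainders $v$.

## 3. Global well-posedness

### 3.1. A common formulation and local theory

Let $(A,\mu)$ be a probability space, and let $\nu\ge\mu$ be a measure with $\nu(A)\le2$. We take $\nu=\mu$ everywhere except in Subsection 4.2. For a family $v=(v^a)_{a\in A}$, set
$$|v|=\Big(\int_A(v^a)^2\,d\mu(a)\Big)^{1/2},\qquad\|v\|_\alpha=\|v\|_{L^2(\nu;H^\alpha)},\qquad X_T=L^2(\nu;C_TH^s).$$
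Note that $|v|$ is a function of $(t,x)$.

An enhanced data set is an element $Z=(\Psi^a,\Theta^{a,b},Q,R^a)$ of the space
$$L^2(\nu;C_T\mathcal W)\times L^2(\nu\otimes\mu;C_T\mathcal W)\times C_T\mathcal W\times L^2(\nu;C_T\mathcal W).$$
We denote its norm by $\|Z\|$. Define
$$F^a(Z,v)=R^a+Qv^a+\int_A\Big(2\Theta^{a,b}v^b+2\Psi^bv^bv^a+(v^b)^2\Psi^a+(v^b)^2v^a\Big)\,d\mu(b),$$
and consider the deterministic equation
$$v=S_\varepsilon\big(\phi,-F(Z,v)\big),\qquad\phi\in L^2(\nu;\mathcal H^s).\tag{3.1}$$
It contains our equations as the following two cases.

**(A)** The system (1.3), with $\omega$ fixed. Here $\mu$ is uniform on $A=\{1,\dots,N\}$, and
$$\Theta^{j,k}={:}\Psi^k\Psi^j{:},\qquad Q=\frac1N\sum_k{:}(\Psi^k)^2{:},\qquad R^j=\frac1N\sum_k{:}(\Psi^k)^2\Psi^j{:}.$$

**(B)** The equation (1.4). Here $(A,\mu)=(\Omega,\mathbb P)$, and
$$\Psi^\omega=\Psi^j(\omega),\qquad\Theta^{\omega,\omega'}=\Psi^j(\omega)\Psi^j(\omega'),\qquad Q=R=0.$$
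The product $\Theta$ is defined on $\Omega\times\Omega$ by the case $k\ne j$ of Lemma 2.2.

In both cases, let $Z_M$ be the data set built from $\Psi_M$. By Lemma 2.2, $Z$ is continuous in $\varepsilon\in[0,1]$ (almost surely in case (A)), and
$$\mathbb E\sup_\varepsilon\|Z\|^2\lesssim1,\qquad\mathbb E\sup_\varepsilon\|Z-Z_M\|^2\lesssim M^{-2\delta},\tag{3.2}$$
uniformly in $N$. In case (B), $Z$ is not random and the expectations can be dropped.

Expanding (2.5) gives the identity
$$F^a(Z_M,v)=\big(|\Psi_M+v|^2-\gamma_M\big)(\Psi_M^a+v^a),\tag{3.3}$$
where $\gamma_M=(1+\frac2N)\sigma_M$ in case (A) and $\gamma_M=\sigma_M$ in case (B).

By (2.1) and the Cauchy-Schwarz inequality in $b$, we have at each time
$$\|F(Z,v)-F(Z',v')\|_{s-1}\lesssim\big(1+\|Z\|+\|v\|_s+\|v'\|_s\big)^2\big(\|Z-Z'\|+\|v-v'\|_s\big).\tag{3.4}$$
By Lemma 2.1 (i) and Fubini's theorem,
$$\|S_\varepsilon(\phi,f)\|_{X_T}^2\lesssim\|\phi\|_{L^2(\nu;\mathcal H^s_\varepsilon)}^2+\int_0^T\|f(t)\|_{s-1}^2\,dt.\tag{3.5}$$
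The constants in (3.4) and (3.5) do not depend on $\varepsilon$ or $(A,\mu,\nu)$.

Since $F(0,0)=0$, these two estimates show that (3.1) has a local solution, by a contraction in a ball of $X_T$ with $T$ small. By Lemma 2.1 (i), any solution in $X_T$ also satisfies $\varepsilon\partial_tv\in L^2(\nu;C_TH^{s-1})$.

If the maximal existence time $T_*$ is finite, then
$$\sup_{t<T_*}\|v(t)\|_s=\infty.\tag{3.6}$$
Indeed, otherwise $\|F(Z,v)\|_{s-1}$ is bounded on $[0,T_*)$. Lemma 2.1 (i) then extends $(v,\varepsilon\partial_tv)$ to an element of $L^2(\nu;C_{T_*}\mathcal H^s)$, and the local theory can be restarted at $T_*$.

The next lemma will give all four limits.

**Lemma 3.1** (Stability). *Given $\rho,T>0$, there exists $\Lambda=\Lambda(\rho,T)$, independent of $\varepsilon$ and $(A,\mu,\nu)$, with the following property. Let $v\in X_T$ solve (3.1), and let $\bar v\in X_T$ satisfy $\|Z\|+\|\bar v\|_{X_T}\le\rho$. Define the defect of $\bar v$ by*
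$$\eta=\big\|\bar v-S_\varepsilon\big(\phi,-F(Z,\bar v)\big)\big\|_{X_T}.$$
*If $\Lambda\eta<1$, then $\|v-\bar v\|_{X_T}\le\Lambda\eta$.*

*Proof.* The function $m(t)=\|v-\bar v\|_{X_t}$ is continuous, by dominated convergence in $a$, and $m(0)\le\eta$. As long as $m(t)\le1$, (3.4) and (3.5) give
$$m(t)^2\le2\eta^2+C(1+\rho)^4\int_0^tm(t')^2\,dt'.$$
By Gronwall's inequality, $m(t)\le\Lambda\eta$ with $\Lambda^2=2e^{C(1+\rho)^4T}$. If $\Lambda\eta<1$, then $m$ never reaches $1$, so the bound holds up to time $T$. ∎

Taking $\eta=0$ gives uniqueness in $X_T$. The lemma also shows that the solution depends continuously on $(\phi,Z)$. In particular, it is measurable in $\omega$ in case (A).

### 3.2. Absence of blowup

**Proposition 3.2.** *Fix $\varepsilon\in[0,1]$, and consider case (A) or (B). Suppose that for every $T$ there is $C_0$ such that, for infinitely many $M$,*
$$\sup_{t\le T,\,x}|\Psi_M(t,x)|\le C_0\log M,\qquad\|Z-Z_M\|\le C_0M^{-\delta}.\tag{3.7}$$
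*Then, for every $\phi\in L^2(\mu;\mathcal H^s)$, the solution of (3.1) is global.*

*Proof.* Suppose that $T_*<\infty$, and fix $T>T_*$. Let $t_0<T_*$ be a time to be chosen, and let $\varphi=(v,\partial_tv)(t_0)$, with second component $0$ if $\varepsilon=0$. For $M$ satisfying (3.7), put
$$\ell=\log M,\qquad K=M^\delta.$$
We take $M$ large depending on $\varphi$. In particular, we assume that $\|P_{>K}\varphi\|_{L^2(\mu;\mathcal H^s)}\le1$. Implicit constants may depend on $s,\delta,\varepsilon,T,C_0$, and $\|Z\|$, but **not** on $t_0$, $\varphi$, or $M$. Constants that depend on $\varphi$ are written $C_\varphi$.

We write $\|f\|_{L^q}$ for the $L^q(\mathbb T^2)$-norm of $|f|$, and $(\cdot,\cdot)$ for the inner product of $L^2(\mu\otimes dx)$. By the Minkowski and Sobolev inequalities, $\|f\|_{L^q}\lesssim\|f\|_{1-2/q}$ for $2\le q<\infty$.

*Step 1: Decomposition.* On $[t_0,T_*)$, write $v=w+h$, where $w$ and $h$ solve the linear problems
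$$\begin{aligned}L_\varepsilon w&=-F(Z_M,v)&&\text{with data }P_{\le K}\varphi\text{ at time }t_0,\\L_\varepsilon h&=F(Z_M,v)-F(Z,v)&&\text{with data }P_{>K}\varphi\text{ at time }t_0.\end{aligned}$$
By (3.3) and $H^s\subset L^6$, the norm $\|F(Z_M,v)\|_0$ is locally bounded in time. So Lemma 2.1 (i) applies to $w$ with $\alpha=1$. The energy
$$E(t)=\tfrac12\|\varepsilon\partial_tw\|_0^2+\tfrac12\|w\|_1^2+\tfrac14\|w\|_{L^4}^4$$
is therefore finite. It is locally absolutely continuous, with
$$E'=-(\partial_tw,\,\partial_tw+G),\qquad G=F(Z_M,v)-|w|^2w.\tag{3.8}$$
The quadratic part of (3.8) is obtained mode by mode from (2.2). The quartic part is justified by $w\in L^\infty_tL^6$ and $\partial_tw\in L^2_tL^2$.

We have $E(t_0)\le C_\varphi K^{2(1-s)}$ and $2(1-s)<\frac23$. Hence, for large $M$, the bound
$$E(t)+\|v(t)\|_s^2\le K^{2/3}\tag{3.9}$$
holds strictly at $t=t_0$. We assume (3.9) on an interval $[t_0,t_1]\subset[t_0,T_*)$ and improve it there.

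*Step 2: The rough part is small.* By (3.4), (3.7), and (3.9), we have $\|F(Z_M,v)-F(Z,v)\|_{s-1}\lesssim K^{2/3}K^{-1}$. Lemma 2.1 (i), with $\alpha=s$ and with $\alpha=\frac13$, gives
$$\|h\|_{L^6}\lesssim\|h\|_s\lesssim1,\qquad\|h\|_{L^3}\lesssim\|h\|_{1/3}\lesssim K^{1/3-s}+K^{-1/3}\lesssim K^{-1/3}.\tag{3.10}$$

*Step 3: Energy estimate.* We claim that
$$E'\le C_1\ell\,(E+\ell^5),\tag{3.11}$$
with $C_1$ independent of $t_0$, $\varphi$, and $M$. Put $g=\Psi_M+h$. By (3.3),
$$G=|w+g|^2(w+g)-|w|^2w-\gamma_M(w+g).$$
Since $|g|\lesssim\ell+|h|$ and $0\le\gamma_M\lesssim\ell$, we have the pointwise bound
$$|G|\lesssim(\ell+|h|)\,|w|^2+\ell^3+|h|^3.\tag{3.12}$$

Suppose first that $\varepsilon>0$. By (3.9), $\|w\|_{L^{12}}^2\lesssim E\le K^{1/3}E^{1/2}$. Thus (3.10) and (3.12) give
$$\|G\|_0\lesssim\ell\|w\|_{L^4}^2+\|h\|_{L^3}\|w\|_{L^{12}}^2+\ell^3\lesssim\ell E^{1/2}+\ell^3.$$
By (3.8), $E'\le\varepsilon^{-1}(2E)^{1/2}\|G\|_0$, and (3.11) follows.

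Suppose now that $\varepsilon=0$. Put $U=(1-\Delta)w+|w|^2w=-\partial_tw-G$, which is square integrable for almost every $t$. Integration by parts gives $((1-\Delta)w,|w|^2w)\ge0$, so $\|U\|_0^2\ge\|w\|_{L^6}^6$. By (3.10) and (3.12), $\|G\|_0\lesssim\ell\|w\|_{L^6}^2+\ell^3$. Hence, by (3.8) and Young's inequality,
$$E'=-(U+G,U)\le\tfrac12\|G\|_0^2-\tfrac12\|w\|_{L^6}^6\lesssim\ell^6.$$
This proves (3.11) in both cases.

*Step 4: Conclusion.* Choose $t_0$ so that $C_1(T_*-t_0)\le\delta(s-\frac23)$. This is possible because $C_1$ does not depend on $t_0$. By (3.11), on $[t_0,t_1]$ we have
$$E(t)\le e^{C_1\ell(t-t_0)}\big(E(t_0)+\ell^5\big)\le C_\varphi K^{s-\frac23}K^{2(1-s)}=C_\varphi K^{\frac43-s}.$$
Moreover, $\|v\|_s^2\lesssim E+1$ by (3.10). Since $\frac43-s<\frac23$, the left-hand side of (3.9) is at most $\frac12K^{2/3}$ once $M$ is large, independently of $t_1$. By continuity, (3.9) holds on all of $[t_0,T_*)$ for one fixed $M$. This contradicts (3.6). ∎

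*Proof of Proposition 1.1.* It remains to verify (3.7). In case (B), it holds for every $M$, by (3.2) and the identity $|\Psi_M|=\sigma_M^{1/2}$. In case (A), Lemma 2.2, (3.2), and Fatou's lemma give
$$\liminf_{M\to\infty}\Big(\frac1{\log M}\sum_{j=1}^N\sup_p|\Psi_M^j(p)|+M^\delta\sup_\varepsilon\|Z-Z_M\|\Big)<\infty$$
almost surely, for each $T\in\mathbb N$. So (3.7) holds outside a null set that depends neither on $\varepsilon$ nor on the initial data. ∎

## 4. Convergence via regimes I and II

### 4.1. The limit $\varepsilon\to0$

*Proof of Theorem 1.2.* We treat cases (A) and (B) together. In case (A), fix $\omega$ for which Lemma 2.2 and Proposition 1.1 (i) apply. Let $v_\varepsilon$ solve (3.1) with the data set $Z_\varepsilon$, and put $f=-F(Z_0,v_0)$.

We apply Lemma 3.1 to the equation for $v_\varepsilon$, with $\bar v=v_0=S_0(\phi,f)$. The quantity $\rho=\sup_\varepsilon\|Z_\varepsilon\|+\|v_0\|_{X_T}$ is finite. By (3.4) and (3.5), the defect satisfies
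$$\eta_\varepsilon\le\|S_0(\phi,f)-S_\varepsilon(\phi,f)\|_{X_T}+C(\rho,T)\|Z_\varepsilon-Z_0\|.$$
The first term tends to $0$ by Lemma 2.1 (iii) and dominated convergence in $a$. The second tends to $0$ because $Z_\varepsilon$ is continuous in $\varepsilon$. Hence $v_\varepsilon\to v_0$ in $X_T$. This is part (i) in case (A) and part (ii) in case (B). ∎

### 4.2. The limit $N\to\infty$

*Proof of Theorem 1.3.* Fix $j$ and drop the subscript $\varepsilon$. For $N\ge j$, let $Z^N$ be the data set of case (A), and let $\nu$ be $\mu$ plus a unit mass at $j$. This choice does not change the equation, but the $X_T$-norm now controls the $j$th component.

Let $v^N=(v^{N,k})_{k\le N}$, and let $\bar v=(v^k)_{k\le N}$ be the family of mean-field solutions. Write the equation for $v^k$ as $v^k=S_\varepsilon(\phi^k,-f^k)$. Thus $f^k$ is the nonlinearity $F(Z,v^k)$ of case (B), viewed as a random variable. Define $f_M^k=F(Z_M,v^k)$ in the same way.

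The tuples $(\xi^k,v^k,f^k,f_M^k)$ are i.i.d. To see this, solve (1.4) on the range of $(\phi^k,\xi^k)$, equipped with its law. By uniqueness, $v^k$ is this solution evaluated at $(\phi^k,\xi^k)$. Together with (3.2), this gives
$$\sup_N\mathbb E\big[\|Z^N\|^2+\|\bar v\|_{X_T}^2\big]<\infty.\tag{4.1}$$

Let $\|\cdot\|_*$ be the norm of $L^2([0,T];L^2(\nu;H^{s-1}))$. By (3.5), the defect of $\bar v$ in the equation for $v^N$ satisfies
$$\eta_N\lesssim\|(\phi^{N,k}-\phi^k)_k\|_{L^2(\nu;\mathcal H^s_\varepsilon)}+\|F(Z^N,\bar v)-f\|_*.$$
The first term tends to $0$ in probability by (1.5). For the second, write $F(Z^N,\bar v)-f=\mathrm I+\mathrm{II}+\mathrm{III}$, where
$$\mathrm I=F(Z^N,\bar v)-F(Z_M^N,\bar v),\qquad\mathrm{II}=F(Z_M^N,\bar v)-f_M,\qquad\mathrm{III}=f_M-f.$$

By (3.4) in case (A), and by (3.2) and (3.4) in case (B),
$$\|\mathrm I\|_*\lesssim\big(1+\|Z^N\|+\|\bar v\|_{X_T}\big)^2\|Z^N-Z_M^N\|,\qquad\mathbb E\|\mathrm{III}\|_*^2\lesssim M^{-2\delta}.$$
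In view of (3.2) and (4.1), both terms tend to $0$ in probability as $M\to\infty$, uniformly in $N$.

Now fix $M$ and put $y^k=\Psi_M^k+v^k$. By (3.3),
$$\mathrm{II}^k=V_N\,y^k,\qquad V_N=\frac1N\sum_{i=1}^N(y^i)^2-\mathbb E[(y^1)^2]-\frac2N\sigma_M.$$
The $y^k$ are i.i.d. in $L^2(\Omega;C_TL^6)$, so their squares are i.i.d. and integrable in $C_TL^3$. By the law of large numbers, $V_N\to0$ almost surely in $C_TL^3$. By Hölder's inequality,
$$\|\mathrm{II}\|_*\lesssim\|V_N\|_{C_TL^3}\,\|y\|_{L^2(\nu;C_TL^6)},$$
and the second moment of the last factor does not depend on $N$. Hence $\|\mathrm{II}\|_*\to0$ in probability as $N\to\infty$.

Letting first $N\to\infty$ and then $M\to\infty$, we conclude that $\eta_N\to0$ in probability. Finally, for $0<\beta<1$ and $\rho>0$, Lemma 3.1 gives
$$\mathbb P\big(\|v^{N,j}-v^j\|_{C_TH^s}>\beta\big)\le\mathbb P\big(\|Z^N\|+\|\bar v\|_{X_T}>\rho\big)+\mathbb P\big(\Lambda(\rho,T)\,\eta_N>\beta\big).$$
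The last probability tends to $0$ as $N\to\infty$. The preceding one is $O(\rho^{-2})$ uniformly in $N$, by (4.1). Letting $\rho\to\infty$ completes the proof. ∎
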